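\documentclass[a4paper,onecolumn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,physics,bbm}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[breaklinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Hidden variable model of optimal size for quantum computation with magic states on qudits of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum computation with magic states on $n$ qudits of dimension $d$ has a finite hidden variable model built from the vertices of the $\Lambda$ polytope. For qubits, specifying one of these vertices takes $4^n$ bits, up to polynomial factors. Here we construct, for every $d$, an exact model of the same form whose hidden variables are operators of rank at most two and take $\frac12n^2d^n\log_2d+O(nd^n)$ bits. We prove that this is optimal among models of that form, including the leading constant.
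\end{abstract}

\section{Introduction}

One way to measure the distance between quantum and classical computation is to ask how large a classical system must be in order to imitate a quantum one. The question takes a concrete form in quantum computation with magic states (QCM)~\cite{BK}. There the operations are Clifford gates and Pauli measurements, of which there are finitely many, and all remaining freedom lies in the input state.

Sampling from discrete Wigner functions and related quasiprobability functions gives a classical description of QCM for those inputs that are represented nonnegatively~\cite{Gross,Veitch,CNC}. Zurel, Okay and Raussendorf removed the restriction on the input in the case of qubits~\cite{ZOR}, and together with Heimendahl they did so for qudits of every dimension~\cite{ZORH}. Their hidden variable model (HVM) represents every quantum state by a probability distribution over the vertices of a polytope $\Lambda$, the dual of the stabilizer polytope. That a finite model exists depends on the restriction of the measurements. If all measurements are allowed, no finite classical message simulates a quantum system of dimension four or more, even with shared randomness~\cite{deGois,Castellano}.

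The $\Lambda$ model is, however, very large. For $n$ qubits, the number of bits needed to name a vertex was placed between $n^2/2$ and $n^24^n$ in Refs.~\cite{KWB,Bits}, and Liu and Liu have recently shown that it is $\Omega(4^n/n^2)$~\cite[Theorem~6]{LiuLiu}. Once an input state is fixed, $O(n^2)$ bits suffice to name the vertices that can be reached from it~\cite{Bits}, but this set of vertices depends on the input. Other polytopes have been used for restricted sets of operations, such as single-qubit measurements~\cite{OYI,Okay}. In the opposite direction, the communication bound of Kretschmer et al.~\cite[Theorem~1]{Kretschmer} implies that any HVM for all $n$-qubit states and all stabilizer measurements needs $2^{n-O(\sqrt n)}$ bits. These results leave a quadratic gap. The number of hidden variables needed for other finite sets of measurements was studied in Refs.~\cite{HRA,Dakic,Galvao}, and the idea of economizing by enclosing the quantum states in a polytope with fewer vertices appears in Ref.~\cite{Galvao}.

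In this paper we close the gap for models of the form introduced in Refs.~\cite{ZOR,ZORH}. For every fixed dimension $d\ge2$, prime or composite, the smallest such model on $n$ qudits has $N(n,d)$ hidden variables, where
\begin{equation}\label{eq:Main}
\log_2N(n,d)=\tfrac12\,n^2d^n\log_2d+O(nd^n).
\end{equation}
For qubits, the number of bits thus drops from $\Omega(4^n/n^2)$ to $(\frac12+o(1))n^22^n$. The model that attains eq.~\eqref{eq:Main} also has simpler dynamics. Each hidden variable is described by a pair of vectors, and its update under a measurement is determined by the outcome. The lower bound extends to every HVM in which the outcome distribution of a Pauli observable, given the hidden variable, does not depend on the other observables measured with it. Our results concern the size of the model, and they do not give an efficient classical simulation.

\medskip

Section~\ref{Section:Background} fixes notation and defines the class of models. The new model is constructed in Section~\ref{Section:HVM}, and Section~\ref{Section:SimAlg} gives the resulting simulation algorithm. Section~\ref{Section:Lower} contains the matching lower bound, and Section~\ref{Section:Discussion} discusses what remains open. Three lemmas are proved in the appendices.

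\section{Preliminaries}\label{Section:Background}

We follow the notation of Ref.~\cite{ZORH}. The dimension $d\ge2$ is fixed, and constants in $O(\cdot)$ may depend on it. Put $D=d^n$, $\mathcal H=\C^D$ and $\omega=e^{2\pi i/d}$. The Pauli operators $T_a$ are labeled by $a=(a_Z,a_X)\in E=\Z_d^n\times\Z_d^n$. Each equals $Z(a_Z)X(a_X)$ times a $2d$-th root of unity, chosen so that $T_0=\one$ and $T_a^d=\one$. They satisfy $T_aT_b=\omega^{[a,b]}T_bT_a$, where $[\cdot,\cdot]$ is the symplectic form on $E$. Clifford unitaries are the unitaries that permute the Pauli operators, up to phases, under conjugation.

A Pauli measurement is given by an isotropic subgroup $I\subset E$. Its outcomes are the noncontextual value assignments on $I$, that is, the functions $r:I\to\Z_d$ for which $a\mapsto\omega^{-r(a)}T_a$ is a group homomorphism. There are $|I|$ of them, and the corresponding \emph{Pauli projectors}
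\begin{equation}
\Pi_I^r=\frac1{|I|}\sum_{a\in I}\omega^{-r(a)}T_a
\end{equation}
sum to $\one$. If $I$ is maximal then $|I|=D$, and $\Pi_I^r$ projects onto a stabilizer state. Let $\mathcal S$ be the set of stabilizer states, and let $\mathcal K$ be the set of all finite products of Clifford unitaries and Pauli projectors. Every $K\in\mathcal K$ maps a stabilizer state to a multiple, possibly zero, of a stabilizer state~\cite[Appendix~A]{ZORH}.

Call a Hermitian operator $Y$ \emph{stabilizer-positive} if $\bra\sigma Y\ket\sigma\ge0$ for all $\sigma\in\mathcal S$. The polytope $\Lambda$ consists of the stabilizer-positive operators of unit trace. It is compact~\cite[Lemma~1]{ZORH}, and consequently
\begin{equation}\label{eq:Normalize}
Y\text{ stabilizer-positive and }Y\ne0\quad\Longrightarrow\quad\Tr Y>0\ \text{ and }\ Y/\Tr Y\in\Lambda.
\end{equation}
Indeed, $\Tr Y\ge0$ because the computational basis lies in $\mathcal S$, and if $\Tr Y=0$ then $\Lambda$ would contain $\one/D+tY$ for all $t>0$.

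\begin{Def}\label{Def:Model}
A \emph{$\Lambda$-type model} is a finite set $\{A_\alpha\,|\,\alpha\in\V\}\subset\Lambda$ such that (i)~its convex hull contains every density operator, (ii)~it is invariant under conjugation by Clifford unitaries, and (iii)~each $\Pi_I^rA_\alpha\Pi_I^r$ is a nonnegative linear combination of its elements. We write $N(n,d)$ for the smallest possible $|\V|$.
\end{Def}

In these terms, the main result of Ref.~\cite{ZORH} is that the vertices of $\Lambda$ form a $\Lambda$-type model. To do better we need three quantitative facts about stabilizer states.

\begin{Lemma}\label{Lemma:Stab}
For all $n\ge1$ and $d\ge2$,
\begin{enumerate}
\item $|\mathcal S|\le d^{n(n+7)/2}$.
\item Up to scalar multiples, $\mathcal K$ has at most $d^{n(2n+7)}$ nonzero elements.
\item The stabilizer states can be represented by unnormalized vectors with the following property. When one of these vectors is expanded in a basis chosen from among them, the moduli of any two nonzero coefficients differ by a factor of at most $\Theta:=D^{2dD}$.
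\end{enumerate}
\end{Lemma}
We prove this in Appendix~\ref{Appendix:Stab}.

\section{Hidden variable model}\label{Section:HVM}

This section establishes the upper bound in eq.~\eqref{eq:Main}, in the following stronger form.

\begin{Theorem}\label{Theorem:HVM}
For any number $n\ge1$ of qudits of any dimension $d\ge2$, there is a set $\{A_\alpha\,|\,\alpha\in\V\}\subset\Lambda$ of operators of the form
\begin{equation}\label{eq:RankTwo}
A_\alpha=\frac{\ket u\bra v+\ket v\bra u}{2\,\mathrm{Re}\braket uv},\qquad u,v\in\mathcal H,
\end{equation}
with $\log_2|\V|\le\frac12n^2d^n\log_2d+O(nd^n)$, which has the following properties.
\begin{enumerate}
\item Every density operator can be written as $\rho=\sum_{\alpha\in\V}p_\rho(\alpha)A_\alpha$, with $p_\rho$ a probability distribution.
\item For every Clifford unitary $g$ and $\alpha\in\V$, there is a label $g\cdot\alpha\in\V$ with $gA_\alpha g^\dagger=A_{g\cdot\alpha}$.
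\item For every isotropic subgroup $I$ and $\alpha\in\V$, the numbers $Q_I(r\,|\,\alpha):=\Tr(\Pi_I^rA_\alpha)$ form a probability distribution over $r$. For each $r$ there is a single $\alpha'\in\V$ with
\begin{equation}
\Pi_I^rA_\alpha\Pi_I^r=Q_I(r\,|\,\alpha)\,A_{\alpha'}.
\end{equation}
\item The Born rule reads $\Tr(\Pi_I^r\rho)=\sum_{\alpha\in\V}p_\rho(\alpha)Q_I(r\,|\,\alpha)$.
\end{enumerate}
\end{Theorem}

The saving comes from doing the convex geometry in $\mathcal H$, of real dimension $2D$, and not in the space of operators, of dimension $D^2$. We cover $\mathcal H$ by polyhedral cones on which the phase of every stabilizer amplitude varies little, and we take $u$ and $v$ on the edges of such a cone.

In this section stabilizer vectors are scaled as in Lemma~\ref{Lemma:Stab}. Let $\mathcal B=(\sigma_1,\dots,\sigma_D)$ be a basis of $\mathcal H$ consisting of stabilizer vectors. The real and imaginary parts of the numbers $\braket{\sigma_i}{u}$ are real coordinates $\xi_1(u),\dots,\xi_{2D}(u)$ on $\mathcal H$. Put $\theta=1+1/(4D)$, and let $J$ be the least integer with $\theta^J\ge4D\Theta$, so that $J=O(D^3)$. We associate with $\mathcal B$ the real hyperplanes
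\begin{equation}\label{eq:Hyperplanes}
\xi_k=0\qquad\text{and}\qquad\xi_l=\pm\theta^j\xi_k\qquad(k\ne l,\ 0\le j\le J).
\end{equation}
Their number is $H=O(D^5)$. A \emph{chamber} of $\mathcal B$ is the closure of a connected component of the complement of these hyperplanes. It is a polyhedral cone inside an orthant, so it is generated by its extreme rays, which we call \emph{edges} of $\mathcal B$. Each edge spans the intersection of $2D-1$ of the hyperplanes. Hence $\mathcal B$ has at most $2H^{2D-1}\le H^{2D}$ edges.

The key step is that a suitable basis controls all stabilizer amplitudes at once. We select it by maximizing a determinant, as in Auerbach's lemma and in the construction of barycentric spanners~\cite{AK}.

\begin{Lemma}\label{Lemma:Chamber}
Suppose $\psi\in\mathcal H$ is orthogonal to no stabilizer state and lies on none of the hyperplanes~\eqref{eq:Hyperplanes}, for any basis. Then some basis $\mathcal B$ has a chamber $\mathcal C\ni\psi$ such that $\ket u\bra v+\ket v\bra u$ is stabilizer-positive for all $u,v\in\mathcal C$.
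\end{Lemma}

\emph{Proof of Lemma~\ref{Lemma:Chamber}.} Choose $\mathcal B$ to maximize $|\det(\sigma_1,\dots,\sigma_D)|/\prod_i|\braket{\sigma_i}{\psi}|$, and let $\mathcal C$ be its chamber containing $\psi$. Fix $\sigma\in\mathcal S$ and write $\bra\sigma=\sum_ic_i\bra{\sigma_i}$. Replacing $\sigma_i$ by $\sigma$ multiplies the modulus of the determinant by $|c_i|$, so maximality gives $|c_i\braket{\sigma_i}{\psi}|\le|\braket\sigma\psi|$. In real coordinates we therefore have
\begin{equation}\label{eq:Spanner}
\braket\sigma u=\sum_{k=1}^{2D}b_k\xi_k(u),\qquad|b_k\xi_k(\psi)|\le|\braket\sigma\psi|,
\end{equation}
where each $|b_k|$ is one of the $|c_i|$.

Among the indices with $b_l\ne0$, let $l$ be the one with the largest $|\xi_l(\psi)|$. Take $u\in\mathcal C$ and put $t=\xi_l(u)/\xi_l(\psi)\ge0$. We claim that for all $k$,
\begin{equation}\label{eq:Termwise}
|b_k|\,|\xi_k(u)-t\xi_k(\psi)|\le\frac t{4D}|\braket\sigma\psi|.
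\end{equation}
The left side vanishes if $k=l$ or $b_k=0$. Otherwise, note that $\xi_k(u)$ and $t\xi_k(\psi)$ cannot have opposite signs, and distinguish two cases.

(I) If $\theta^{-j-1}<|\xi_k(\psi)/\xi_l(\psi)|<\theta^{-j}$ for some $0\le j<J$, then $|\xi_k(u)|$ and $t|\xi_k(\psi)|$ both lie between $\theta^{-j-1}|\xi_l(u)|$ and $\theta^{-j}|\xi_l(u)|$. They differ by at most $(\theta-1)t|\xi_k(\psi)|$, and eq.~\eqref{eq:Spanner} gives the claim.

(II) If $|\xi_k(\psi)/\xi_l(\psi)|<\theta^{-J}$, then both are at most $\theta^{-J}t|\xi_l(\psi)|$. By Lemma~\ref{Lemma:Stab}, $|b_k|\le\Theta|b_l|$. The left side of eq.~\eqref{eq:Termwise} is thus at most $\Theta\theta^{-J}t|b_l\xi_l(\psi)|$, and the claim follows from eq.~\eqref{eq:Spanner} and the choice of $J$.

Summing over $k$ gives $|\braket\sigma u-t\braket\sigma\psi|\le\frac t2|\braket\sigma\psi|$. So $\braket\sigma u$ is zero or has argument within $\pi/6$ of that of $\braket\sigma\psi$. The same is true for any $v\in\mathcal C$, and hence $\mathrm{Re}(\braket\sigma u\braket v\sigma)\ge0$. $\Box$

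\medskip

With this lemma we can assemble the model.

\emph{Proof of Theorem~\ref{Theorem:HVM}.} Consider all pairs of edges of a common basis $\mathcal B$, with generators $u,v$, for which $Y_{uv}=\ket u\bra v+\ket v\bra u$ is nonzero and stabilizer-positive. Let $\mathcal A_0$ be the set of the corresponding operators $Y_{uv}/\Tr Y_{uv}$. By eq.~\eqref{eq:Normalize} we have $\mathcal A_0\subset\Lambda$, and $|\mathcal A_0|\le|\mathcal S|^DH^{4D}$.

Let $\psi$ be a unit vector as in Lemma~\ref{Lemma:Chamber}. Write $\psi=\sum_it_iu_i$ with $t_i\ge0$, where the $u_i$ generate the extreme rays of $\mathcal C$. Then
\begin{equation}
\ket\psi\bra\psi=\frac12\sum_{i,j}t_it_jY_{u_iu_j}
\end{equation}
is a nonnegative combination of elements of $\mathcal A_0$, and taking the trace shows that the combination is convex. Such $\psi$ are dense in the unit sphere, and the convex hull of the finite set $\mathcal A_0$ is closed. It therefore contains all pure states, and so all density operators.

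Now define
\begin{equation}
\{A_\alpha\,|\,\alpha\in\V\}=\left\{\frac{KAK^\dagger}{\Tr(KAK^\dagger)}\;\middle|\;A\in\mathcal A_0,\ K\in\mathcal K,\ KAK^\dagger\ne0\right\}.
\end{equation}
Each $KAK^\dagger$ is stabilizer-positive, because $K^\dagger\ket\sigma$ is a multiple of a stabilizer state. By eq.~\eqref{eq:Normalize} the set is well defined and lies in $\Lambda$. Its elements have the form~\eqref{eq:RankTwo}, since $KY_{uv}K^\dagger=Y_{Ku,Kv}$. By Lemma~\ref{Lemma:Stab},
\begin{equation}
\log_2|\V|\le D\log_2|\mathcal S|+4D\log_2H+O(n^2)\le\tfrac12n^2D\log_2d+O(nD).
\end{equation}

The first statement holds because the set contains $\mathcal A_0$, and the second because $\mathcal K$ is closed under multiplication by Clifford unitaries. For the third, $\Pi_I^rA_\alpha\Pi_I^r$ is a positive multiple of some $KAK^\dagger$, and its trace is $Q_I(r\,|\,\alpha)$. Either it is zero, and any $\alpha'$ will do, or its trace is positive and its normalization is one of the $A_{\alpha'}$. The numbers $Q_I(r\,|\,\alpha)$ sum to $\Tr A_\alpha=1$. The fourth statement follows from the first by linearity. $\Box$

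\section{Classical simulation algorithm}\label{Section:SimAlg}

In the simulation algorithm of Ref.~\cite{ZORH}, each measurement is followed by a new decomposition into vertices of $\Lambda$. With Theorem~\ref{Theorem:HVM} that step disappears, and only the input state has to be decomposed. The result is Algorithm~\ref{Algorithm:Sim}. All probabilities in it depend on $(u,v)$ only through the operator~\eqref{eq:RankTwo}, so between steps it suffices to store a label in $\V$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\REQUIRE $p_\rho$
\STATE draw $\alpha$ from $p_\rho$, and let $(u,v)$ represent $A_\alpha$ as in eq.~\eqref{eq:RankTwo}
\FOR{each operation of the circuit, in order}
\IF{it is a Clifford gate $g$}
\STATE $(u,v)\leftarrow(gu,gv)$
\ENDIF
\IF{it is a Pauli measurement $I$}
\STATE draw and output $r$ with probability $\mathrm{Re}\bra u\Pi_I^r\ket v/\,\mathrm{Re}\braket uv$
\STATE $(u,v)\leftarrow(\Pi_I^ru,\Pi_I^rv)$
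\ENDIF
\ENDFOR
\end{algorithmic}
\caption{Sampling the measurement record of a QCM circuit with input $\rho$.\label{Algorithm:Sim}}
\end{algorithm}

\begin{Theorem}\label{Theorem:Sim}
For every input state and every adaptive circuit of Clifford gates and Pauli measurements, the output of Algorithm~\ref{Algorithm:Sim} has exactly the distribution given by quantum theory.
\end{Theorem}

\emph{Proof of Theorem~\ref{Theorem:Sim}.} Fix a measurement record. It determines the sequence of operations. Let $K_j$ be the product of the first $j$ gates and outcome projectors, and let $K$ be the full product. Given $\alpha$ and agreement with the record so far, step $j$ agrees with the record with probability $\Tr(K_jA_\alpha K_j^\dagger)/\Tr(K_{j-1}A_\alpha K_{j-1}^\dagger)$. The product of these ratios is $\Tr(KA_\alpha K^\dagger)$. This remains the probability of the record if some $\Tr(K_jA_\alpha K_j^\dagger)$ vanishes, for then $K_jA_\alpha K_j^\dagger=0$ by eq.~\eqref{eq:Normalize}. Averaging over $\alpha$ gives $\Tr(K\rho K^\dagger)$. $\Box$

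\section{Lower bound on the number of hidden variables}\label{Section:Lower}

We now show that the size of the model is optimal. Only the representation of states is used.

\begin{Theorem}\label{Theorem:Lower}
Let $d\ge2$. If the convex hull of a finite set $\{A_\alpha\,|\,\alpha\in\V\}\subset\Lambda$ contains every pure $n$-qudit state, then
\begin{equation}\label{eq:Lower}
\log_2|\V|\ge\tfrac12n^2d^n\log_2d-O(nd^n).
\end{equation}
\end{Theorem}

Theorems~\ref{Theorem:HVM} and~\ref{Theorem:Lower} together give eq.~\eqref{eq:Main}. The idea of the proof is as follows. If $\psi$ is nearly orthogonal to a stabilizer state $\sigma$, then the hidden variables representing $\psi$ must mostly give $\sigma$ a small probability, since nonnegative numbers cannot cancel. A random $\psi$ has overlap about $d^{-n^2/4}$ with many stabilizer states. We show that these constraints make a single hidden variable determine almost all coordinates of $\psi$ to about that precision. Throughout, $n$ is assumed large.

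\medskip

We use only stabilizer states of full support. Let $\tau=e^{i\pi(d+1)/d}$, so that $\tau^2=\omega$ and $\tau^{d^2}=1$. Let $G$ be the group, under pointwise multiplication, of the functions
\begin{equation}
q(x)=\tau^{x^TBx}\omega^{l\cdot x},\qquad x\in\Z_d^n,
\end{equation}
where $B$ is a symmetric integer matrix and $l\in\Z_d^n$. They satisfy
\begin{equation}\label{eq:Polarize}
q(x+y)=q(x)q(y)\omega^{x^TBy}.
\end{equation}
Thus $q\mapsto B\bmod d$ is a homomorphism onto the symmetric matrices over $\Z_d$. Its kernel $G_0$ is the group of characters of $\Z_d^n$, and $|G|=d^{n(n+3)/2}$. The unit vector $\ket{\sigma_q}=D^{-1/2}\sum_x\overline{q(x)}\ket x$ is a stabilizer state, since by eq.~\eqref{eq:Polarize} it is an eigenvector of the $D$ Pauli operators with labels $(-Ba,a)$.

We write $\E_q$ for the uniform average over $G$, and $\|F\|^2=\E_q|F(q)|^2$ for functions on $G$. The functions $\chi_x(q)=q(x)$ are distinct characters of $G$. Define the sets of characters
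\begin{equation}
\Xi=\{\chi_x\,|\,x\in\Z_d^n\},\qquad\Gamma=\{\chi_x\bar\chi_y\,|\,x,y\in\Z_d^n\},
\end{equation}
and let $U$ be the span of $\Gamma$, which has $\Gamma$ as an orthonormal basis. An operator $X$ gives the function
\begin{equation}
F_X(q)=D\bra{\sigma_q}X\ket{\sigma_q},\qquad F_X=\sum_{x,y}X_{xy}\chi_x\bar\chi_y\in U,
\end{equation}
and $F_X\ge0$ when $X\in\Lambda$. A vector in $\Z_d^n$ is \emph{unimodular} if it is nonzero modulo every prime $p$ dividing $d$. Put
\begin{equation}
\Delta=\sum_{p\mid d}p^2(d/p)^n=O(2^{-n}D),
\end{equation}
where the sum runs over primes. At most $\Delta$ vectors fail to be unimodular.

Two lemmas enter the proof. The first collects algebraic properties of $G$.

\begin{Lemma}\label{Lemma:Characters}
Let $m(q)=D^{-1}\sum_xq(x)$.
\begin{enumerate}
\item $|m(q)|^2\le1/2$ for $q\ne1$, and $\E_q|m(q)|^{10}=O(D^{-5})$.
\item If $x\ne y$, then $\chi_x\bar\chi_y\ne1$, and at most $\Delta$ pairs $(x',y')$ satisfy $\chi_{x'}\bar\chi_{y'}=\chi_x\bar\chi_y$. If $x-y$ is unimodular, the only such pair is $(x,y)$.
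\item If $\eta\notin\Xi$ is a character of $G$, then $\eta\bar\chi_y\in\Gamma$ for at most $\Delta$ values of $y$.
\end{enumerate}
\end{Lemma}

For the second, let $\psi\in\mathcal H$ have independent standard complex Gaussian entries $\psi_x$. Define a number $s$ and two functions on $G$ by
\begin{equation}
s=\frac{D^5}{|G|},\qquad z(q)=\braket{\sigma_q}{\psi}=\frac1{\sqrt D}\sum_x\psi_x\chi_x(q),\qquad w=\frac1s\,e^{-(1-s)|z|^2/s}.
\end{equation}
Here $s=d^{-n^2/2+O(n)}$ is eventually smaller than any fixed power of $1/D$. The weight $w$ picks out the stabilizer states that are nearly orthogonal to $\psi$. Let $U_\psi\subset U$ be the span of all the functions $z\bar\chi_x$ and $\bar z\chi_x$, and let
\begin{equation}
W_\psi=\{c+F'\,|\,c\in\C,\ F'\in U,\ F'\perp1,\ F'\perp U_\psi\}.
\end{equation}
Then $U=W_\psi+U_\psi$. The functions in $U_\psi$ are small wherever $z$ is small. The next lemma says that those in $W_\psi$ are not.

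\begin{Lemma}\label{Lemma:Typical}
With probability $1-o(1)$ over $\psi$, all of the following hold.
\begin{enumerate}
\item $D/2\le\|\psi\|^2\le2D$, and $|\psi_x|\ge1/D$ for all $x$.
\item $\E_q\,w|z|^2\le Ds$ and $\E_q\,w|z|\le D\sqrt s$.
\item $\E_q\,w|F|^2\ge\frac12\|F\|^2$ for all $F\in W_\psi$.
\end{enumerate}
\end{Lemma}

These lemmas are proved in Appendices~\ref{Appendix:Characters} and~\ref{Appendix:Typical}. We now deduce the theorem from them.

\emph{Proof of Theorem~\ref{Theorem:Lower}.} Write $a\lesssim b$ if $a\le D^Cb$ for an absolute constant $C$. Fix a vector $\psi$ with the three properties of Lemma~\ref{Lemma:Typical}. The state $\ket\psi\bra\psi/\|\psi\|^2$ gives the function $D|z|^2/\|\psi\|^2$, and it is a convex combination of the $A_\alpha$. Hence some $X=A_\alpha$ satisfies
\begin{equation}\label{eq:SmallOnZeros}
\E_q\,w|F_X|=\E_q\,wF_X\le\frac D{\|\psi\|^2}\,\E_q\,w|z|^2\lesssim s.
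\end{equation}

\emph{Step 1: $X$ is approximated by an operator of rank two.} Write $F_X=F+F_0$ with $F\in W_\psi$ and $F_0\in U_\psi$. Both spaces are closed under complex conjugation, so we may take $F$ and $F_0$ real. A real element of $U_\psi$ has the form $\bar zh+z\bar h$ with $h$ in the span of $\Xi$. Since no $\psi_x$ vanishes, we can write $h=\sqrt D\sum_x\beta_x\psi_x\chi_x$, and then
\begin{equation}
F_0=\sum_{x,y}(\beta_x+\bar\beta_y)\psi_x\bar\psi_y\,\chi_x\bar\chi_y.
\end{equation}
Put $\delta=\|F\|$, $\epsilon=\max_{x,y}|\beta_x-\beta_y|$ and $\kappa=\beta_0+\bar\beta_0$. Every coefficient of $F$ in the basis $\Gamma$ has modulus at most $\delta$. By the second statement of Lemma~\ref{Lemma:Characters}, comparing coefficients gives
\begin{equation}\label{eq:Entries}
|X_{xy}-(\beta_x+\bar\beta_y)\psi_x\bar\psi_y|\le\delta\qquad\text{whenever $x-y$ is unimodular.}
\end{equation}
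The constant coefficients of $F_X$ and $F_0$ are $\Tr X=1$ and $\sum_x(\beta_x+\bar\beta_x)|\psi_x|^2$. Therefore
\begin{equation}\label{eq:Kappa}
\big|\kappa\|\psi\|^2-1\big|\le\delta+2\epsilon\|\psi\|^2.
\end{equation}

Next we bound $\delta$. Since $|\Gamma|\le D^2$, we have $|F|\le D\delta$ pointwise. The third property in Lemma~\ref{Lemma:Typical} then gives $\delta^2/2\le D\delta\,\E_q\,w|F|$, so that
\begin{equation}
\delta\le2D\,\big(\E_q\,w|F_X|+\E_q\,w|F_0|\big).
\end{equation}
By the Cauchy--Schwarz inequality $|h-\beta_0Dz|\le D\epsilon\|\psi\|$, and so $|F_0|\le D|\kappa||z|^2+2D\epsilon\|\psi\||z|$. With eqs.~\eqref{eq:SmallOnZeros} and~\eqref{eq:Kappa} and the first two properties in Lemma~\ref{Lemma:Typical}, we get $\delta\lesssim s(1+\delta+\epsilon)+\epsilon\sqrt s$. For large $n$ the term containing $s\delta$ can be absorbed on the left, which leaves
\begin{equation}\label{eq:Delta}
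\delta\lesssim s+\epsilon\sqrt s.
\end{equation}

\emph{Step 2: two columns of $X$ locate $\psi$.} Let $R(y,y')$ be the set of $x$ for which both $x-y$ and $x-y'$ are unimodular. It has at least $D-2\Delta$ elements. We claim that there are $y,y'\in\Z_d^n$ and $c,c'\in\C$ with
\begin{equation}\label{eq:Columns}
|\psi_x-cX_{xy}-c'X_{xy'}|\lesssim\sqrt s\qquad\text{for all }x\in R(y,y').
\end{equation}

(I) Suppose $\epsilon\ge\sqrt s$, so that $\delta\lesssim\epsilon\sqrt s$. Choose $y,y'$ with $|\beta_y-\beta_{y'}|=\epsilon$. For $x\in R(y,y')$, eq.~\eqref{eq:Entries} gives
\begin{equation}
\left|\frac{X_{xy}}{\bar\psi_y}-\frac{X_{xy'}}{\bar\psi_{y'}}-(\bar\beta_y-\bar\beta_{y'})\psi_x\right|\le2D\delta.
\end{equation}
Dividing by $\epsilon$ proves the claim.

(II) Suppose $\epsilon<\sqrt s$. Then $\delta\lesssim s$, and eq.~\eqref{eq:Kappa} gives $\kappa\ge1/(4D)$ for large $n$. Take $y=y'=0$. For $x\in R(0,0)$, eq.~\eqref{eq:Entries} gives $|X_{x0}-\kappa\bar\psi_0\psi_x|\le\delta+\epsilon|\psi_x\psi_0|\lesssim\sqrt s$. Dividing by $\kappa|\psi_0|\ge1/(4D^2)$ proves the claim.

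\emph{Step 3: counting.} By eq.~\eqref{eq:Columns}, the restriction of $\psi$ to $R(y,y')$ lies within distance $\zeta=D^C\sqrt s<1$ of a subspace of dimension at most two. Here $C$ is an absolute constant, and the subspace depends only on the triple $(\alpha,y,y')$. For a fixed triple, the component of the restricted Gaussian vector orthogonal to this subspace has at least $D-2\Delta-2$ independent standard complex Gaussian coordinates. Each has modulus at most $\zeta$ with probability at most $\zeta^2$. Since $\psi$ has the properties of Lemma~\ref{Lemma:Typical} with probability at least $1/2$, a union bound gives
\begin{equation}
\tfrac12\le|\V|\,D^2\,(D^{2C}s)^{D-2\Delta-2}.
\end{equation}
Finally, $-\log_2(D^{2C}s)=\frac12n^2\log_2d-O(n)$ and $n^2\Delta=O(D)$. This yields eq.~\eqref{eq:Lower}. $\Box$

\medskip

The requirement that the hidden variables be operators can be replaced by a condition on probabilities. The observation behind this, that points of $\Lambda$ can be viewed as nonsignaling distributions, is known; compare Ref.~\cite{OCI}.

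\begin{Corollary}\label{Cor:Context}
Let $\V$ be a finite set with probability distributions $p_\rho(\alpha)$ and $Q_I(r\,|\,\alpha)$ such that $\Tr(\Pi_I^r\rho)=\sum_\alpha p_\rho(\alpha)Q_I(r\,|\,\alpha)$ for all $\rho$, $I$ and $r$. Suppose that for all $\alpha\in\V$ and $a\in E$, the distribution of $r(a)$ under $Q_I(\cdot\,|\,\alpha)$ is the same for every isotropic subgroup $I\ni a$. Then eq.~\eqref{eq:Lower} holds.
\end{Corollary}

\emph{Proof of Corollary~\ref{Cor:Context}.} The Pauli operators form a basis, so we can define $A_\alpha$ by $\Tr(T_aA_\alpha)=\sum_{r'}Q_I(r'\,|\,\alpha)\omega^{r'(a)}$, using any $I\ni a$. The difference of two value assignments on $I$ is a homomorphism, so character orthogonality gives $\Tr(\Pi_I^rA_\alpha)=Q_I(r\,|\,\alpha)$. The Pauli projectors are Hermitian and span all operators. It follows that $A_\alpha$ is Hermitian, that $A_\alpha\in\Lambda$, and that $\rho=\sum_\alpha p_\rho(\alpha)A_\alpha$. Now apply Theorem~\ref{Theorem:Lower}. $\Box$

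\section{Discussion}\label{Section:Discussion}

We have determined, to leading order, the number of bits in the smallest $\Lambda$-type model of quantum computation with magic states, for qudits of every dimension. The answer is $(1+o(1))\,d^n\log_2|\mathcal S|$, which is the cost of naming $d^n$ stabilizer states. In the construction, these states form the basis selected in Lemma~\ref{Lemma:Chamber}, and everything else, including closure under the dynamics, is of lower order. For qubits, comparison with Ref.~\cite{LiuLiu} shows that the vertices of $\Lambda$ take nearly quadratically more bits than necessary. The comparison is asymptotic, and we have not optimized the model for small $n$.

The lower bound concerns exact models of all input states. It is therefore consistent with the $O(n^2)$ bits that suffice for one fixed magic state~\cite{Bits}, and it says nothing about running time. Likewise, Algorithm~\ref{Algorithm:Sim} as written manipulates vectors of length $d^n$ and is no faster than state vector simulation.

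Two questions remain. The first is the size of the second-order term in eq.~\eqref{eq:Main}. The second is whether models that violate the hypothesis of Corollary~\ref{Cor:Context} can be smaller. For such unrestricted models on qubits, Theorem~\ref{Theorem:HVM} and Ref.~\cite{Kretschmer} place the optimal number of bits between $2^{n-O(\sqrt n)}$ and $(\frac12+o(1))n^22^n$. The exponential rate is thus settled there too, but the subexponential factor is not.

\appendix

\section{Proof of Lemma~\ref{Lemma:Stab}}\label{Appendix:Stab}

For the first statement, let $\nu_n$ be the number of maximal isotropic subgroups $L=L^\perp$ of $E$, so that $|\mathcal S|=d^n\nu_n$. Every subgroup $I\subset E$ satisfies $|I||I^\perp|=d^{2n}$ and $I^{\perp\perp}=I$. Let $e$ be the label of $Z$ on the last qudit. Given $L$, put $L_0=L\cap e^\perp$ and $L_1=L_0+\langle e\rangle$. Then
\begin{equation}
L_1^\perp=(L+\langle e\rangle)\cap e^\perp=L_1.
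\end{equation}
So $L_1/\langle e\rangle$ is maximal isotropic in $e^\perp/\langle e\rangle\cong\Z_d^{2(n-1)}$, and there are at most $\nu_{n-1}$ choices for $L_1$. Since $L_1/L_0$ is cyclic, $L_0$ is the kernel of one of the $d^n$ characters of $L_1$. The map $a\mapsto[a,e]$ embeds $L/L_0$ in $\Z_d$. Thus $L/L_0$ is a cyclic subgroup of $L_0^\perp/L_0$, a group of order $|L/L_0|^2\le d^2$, which leaves at most $d^2$ choices for $L$. Hence $\nu_n\le d^{n+2}\nu_{n-1}$. With $\nu_0=1$ we obtain $|\mathcal S|\le d^{n(n+1)/2+3n}$, as claimed.

For the second statement, note that $K$ is determined by the vector $(K\otimes\one)\sum_x\ket x\ket x$. The sum is proportional to a stabilizer state on $2n$ qudits. So for nonzero $K\in\mathcal K$ this vector is also proportional to such a state, and the first statement applies.

For the third statement, represent the state with projector $\Pi_I^r$ by any nonzero column of the matrix $D\,\Pi_I^r$. Its entries are sums of at most $D$ roots of unity of order dividing $2d$. The determinant of $D$ such vectors is an algebraic integer in $\mathbb Q(e^{i\pi/d})$, a field of degree at most $d$, and all of its Galois conjugates have modulus at most $D!\,D^D\le D^{2D}$. If the determinant is nonzero, the product of its conjugates is a nonzero integer, so its modulus lies between $D^{-2(d-1)D}$ and $D^{2D}$. By Cramer's rule, the ratio of two nonzero expansion coefficients is a ratio of two such determinants. $\Box$

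\section{Proof of Lemma~\ref{Lemma:Characters}}\label{Appendix:Characters}

We regard $B$ as a symmetric bilinear form on $\Z_d^n$, which allows us to change basis freely. By the Chinese remainder theorem, vectors that are linearly independent modulo every prime $p\mid d$ extend to a basis of $\Z_d^n$.

\emph{First statement.} By eq.~\eqref{eq:Polarize},
\begin{equation}
|m(q)|^2=\frac1{D^2}\sum_{a,x}q(a)\omega^{x^TBa}=\frac1D\sum_{a\in\ker B}q(a)\le\frac{|\ker B|}D.
\end{equation}
This is at most $1/2$ if $B\ne0$. If $B=0$ and $q\ne1$, then $q$ is a nontrivial character and $m(q)=0$.

It remains to show that $\E|\ker B|^5=O(1)$. This expectation is the sum, over all homomorphisms $f:\Z_d^5\to\Z_d^n$, of the probability that $B$ annihilates the image $P$ of $f$. By the Smith normal form, there is a basis in which $P$ is generated by multiples of the first five basis vectors. The entries $B_{ji}$ with $i\le5<j$ are independent and uniform, so the probability is at most $|P|^{-(n-5)}$. The kernel of $f$ determines $|P|$, and at most $|P|^n$ homomorphisms have a given kernel. Each of the $O(1)$ subgroups of $\Z_d^5$ therefore contributes at most $|P|^5\le d^{25}$.

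\emph{Second statement.} The restriction of $\chi_x\bar\chi_y$ to $G_0$ determines $a=x-y$, and it is nontrivial when $a\ne0$. By eq.~\eqref{eq:Polarize},
\begin{equation}\label{eq:Difference}
(\chi_{y+a}\bar\chi_y)(q)=q(a)\omega^{a^TBy}.
\end{equation}
So $y$ and $y'$ give the same character exactly when $a^TB(y-y')=0$ for all $B$. Write $a=ka_0$, with $a_0$ unimodular and $k$ a proper divisor of $d$. As $B$ varies, $Ba_0$ takes every value in $\Z_d^n$, so the condition is $k(y-y')=0$. It has $k^n\le\Delta$ solutions $y'$, and $k=1$ if $a$ is unimodular.

\emph{Third statement.} On $G_0$ the character $\eta$ agrees with some $\chi_x$. Thus $\eta=\vartheta\chi_x$, where $\vartheta\ne1$ is a character that depends only on $B$. Suppose $\eta\bar\chi_y=\chi_{x'}\bar\chi_{y'}$. Restriction to $G_0$ shows that $x'-y'=x-y=:a$, and eq.~\eqref{eq:Difference} gives $\vartheta(B)=\omega^{a^TB(y'-y)}$. In particular,
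\begin{equation}\label{eq:Annihilate}
\vartheta(B)=1\quad\text{whenever }Ba=0.
\end{equation}
If this happened for more than $\Delta$ values of $y$, then eq.~\eqref{eq:Annihilate} would hold for more than $\Delta$ vectors $a$. At most $p^2(d/p)^n$ vectors reduce modulo $p$ into a given subspace of dimension at most two. So we could choose three of these vectors, one after another, that are linearly independent modulo every prime $p\mid d$. Take them as the first three vectors of a basis. A symmetric matrix supported on the positions $(i,j)$ and $(j,i)$ annihilates at least one of them, and such matrices generate all symmetric matrices. Hence $\vartheta=1$, a contradiction. $\Box$

\section{Proof of Lemma~\ref{Lemma:Typical}}\label{Appendix:Typical}

Chebyshev's inequality gives $\big|\|\psi\|^2/D-1\big|\le D^{-1/4}$ with probability $1-o(1)$, and $\Pr(|\psi_x|<1/D)\le D^{-2}$ for each $x$. This proves the first property. For fixed $q$, the variable $|z(q)|^2$ is exponential with mean one. Therefore
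\begin{equation}
\E_\psi\,w|z|^2=\int_0^\infty t\,\frac{e^{-t/s}}s\,dt=s,\qquad\E_\psi\,w|z|=\int_0^\infty\sqrt t\,\frac{e^{-t/s}}s\,dt\le\sqrt s,
\end{equation}
and the second property follows from Markov's inequality.

For the third property we expand $w$ in the Laguerre polynomials $L_k$. With $\lambda=1-s$, their generating function gives $w=\sum_{k\ge0}\lambda^kL_k(|z|^2)$. Since $\E_\psi\,z(q)\overline{z(q')}=m(q\bar q')$, the Hille--Hardy formula gives
\begin{equation}\label{eq:HilleHardy}
\E_\psi\,L_j(|z(q)|^2)L_k(|z(q')|^2)=\delta_{jk}|m(q\bar q')|^{2k}.
\end{equation}
See Ref.~\cite[Section~5.1]{Szego} for both formulas. We have $L_1(t)=1-t$ and $t^3/6=L_0-3L_1+3L_2-L_3$. Subtracting the nonnegative function $\lambda^2|z|^6/18$ from $w$ removes the term $k=2$, and leaves
\begin{equation}\label{eq:Minorant}
w\ge\Big(1-\frac{\lambda^2}3\Big)-(\lambda+\lambda^2)(|z|^2-1)+\tilde w,\qquad\tilde w=\sum_{k\ge3}c_kL_k(|z|^2).
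\end{equation}
Here $c_3=\lambda^3+\lambda^2/3$ and $c_k=\lambda^k$ for $k\ge4$, so that $|c_k|\le2\lambda^k$ for large $n$. The first term in eq.~\eqref{eq:Minorant} is at least $2/3$. It is thus enough to show that with probability $1-o(1)$, uniformly in $F\in W_\psi$,
\begin{equation}\label{eq:TwoBounds}
\big|\E_q\,\tilde w|F|^2\big|\le o(1)\|F\|^2\qquad\text{and}\qquad\E_q\,(|z|^2-1)|F|^2\le o(1)\|F\|^2.
\end{equation}

\medskip

\emph{The first bound.} Expanding $F$ in the basis $\Gamma$ and applying the Cauchy--Schwarz inequality gives $|\E_q\,\tilde w|F|^2|\le\sqrt\Sigma\,\|F\|^2$, where
\begin{align}
\Sigma=\sum_{\gamma,\gamma'\in\Gamma}|\E_q\,\tilde w\gamma\bar\gamma'|^2&\le\sum_{x,y,x',y'}|\E_q\,\tilde w\,\chi_x\bar\chi_y\bar\chi_{x'}\chi_{y'}|^2\\
&=D^4\,\E_{q,q'}\,\tilde w(q)\tilde w(q')|m(q\bar q')|^4.
\end{align}
We average over $\psi$ using eq.~\eqref{eq:HilleHardy}, separate the term $q=1$, and apply the first statement of Lemma~\ref{Lemma:Characters}:
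\begin{equation}
\E_\psi\Sigma\le4D^4\sum_{k\ge3}\lambda^{2k}\,\E_q|m(q)|^{2k+4}\le4D^4\left(\frac1{|G|(1-\lambda^2)}+2\,\E_q|m(q)|^{10}\right)=O(1/D).
\end{equation}
The last step uses $1-\lambda^2\ge s=D^5/|G|$. Markov's inequality now gives the first bound.

\medskip

\emph{The second bound.} Write $F=c+F'$ as in the definition of $W_\psi$. Since $F'$ is orthogonal to $1$ and to $|z|^2\in U_\psi$, we have $\|F\|^2=|c|^2+\|F'\|^2$ and
\begin{equation}
\E_q(|z|^2-1)|F|^2=|c|^2\big(\|\psi\|^2/D-1\big)+\E_q(|z|^2-1)|F'|^2.
\end{equation}
The first term is $o(1)|c|^2$ with probability $1-o(1)$. For the second, let $\Gamma'=\Gamma\setminus\{1\}$ and $F'=\sum_{\gamma\in\Gamma'}f_\gamma\gamma$. With $\mathbf 1[\cdot]$ the indicator of a condition,
\begin{equation}\label{eq:Quadratic}
\E_q(|z|^2-1)|F'|^2=\frac1D\sum_{x,y}\sum_{\gamma,\gamma'\in\Gamma'}(\psi_x\bar\psi_y-\delta_{xy})\,\bar f_{\gamma'}f_\gamma\,\mathbf 1[\gamma\chi_x=\gamma'\chi_y].
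\end{equation}
Let $\bar\Xi$ be the set of conjugates of elements of $\Xi$. Define matrices $C_{xy}$, with rows and columns indexed by $\Gamma'$, by
\begin{equation}
(C_{xy})_{\gamma'\gamma}=\mathbf 1[\gamma\chi_x=\gamma'\chi_y]\,\big(1-\mathbf 1[\gamma\chi_x\in\Xi]-\mathbf 1[\gamma\bar\chi_y\in\bar\Xi]\big)\in\{0,\pm1\}.
\end{equation}
The indicator in eq.~\eqref{eq:Quadratic} then equals
\begin{equation}
(C_{xy})_{\gamma'\gamma}+\mathbf 1[\gamma\chi_x=\gamma'\chi_y\in\Xi]+\mathbf 1[\gamma\bar\chi_y=\gamma'\bar\chi_x\in\bar\Xi].
\end{equation}
Consider the contribution of the second summand. The part containing $\psi_x\bar\psi_y$ is the squared norm of the projection of $zF'$ onto the span of $\Xi$, which is zero because $F'\perp U_\psi$. The part containing $-\delta_{xy}$ forces $\gamma=\gamma'$ and is nonpositive. The same argument, with $\bar zF'$ and $\bar\Xi$, applies to the third summand. Hence
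\begin{equation}
\E_q(|z|^2-1)|F'|^2\le\|M\|\,\|F'\|^2,\qquad M=\frac1D\sum_{x,y}(\psi_x\bar\psi_y-\delta_{xy})C_{xy},
\end{equation}
where $\|M\|$ is the operator norm. We finish by showing that $\E_\psi\|M\|=o(1)$.

The matrices $C_{xy}$ are sparse in the following sense: \emph{if one of $\gamma,\gamma'$ and one of $x,y$ are fixed, then at most $\Delta$ choices of the other two indices give a nonzero entry.} Since $C_{xy}^T=C_{yx}$, it suffices to check this when $\gamma$ is fixed, and then $x$ and $y$ determine $\gamma'$. Suppose $x$ is fixed. If $\gamma\chi_x\notin\Xi$, a nonzero entry requires $\gamma\chi_x\bar\chi_y\in\Gamma$, and the third statement of Lemma~\ref{Lemma:Characters} applies. If $\gamma\chi_x\in\Xi$, a nonzero entry requires $\gamma=\chi_y\bar\chi_{y'}$ for some $y'$, and the second statement applies. Suppose instead that $y$ is fixed. If $\bar\gamma\chi_y\notin\Xi$, a nonzero entry requires $\bar\gamma\chi_y\bar\chi_x\in\Gamma$. If $\bar\gamma\chi_y\in\Xi$, it requires $\gamma=\chi_{x'}\bar\chi_x$ for some $x'$. The same two statements apply.

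The rest is the standard method of decoupling followed by the iterated matrix Khintchine inequality~\cite{HP,BLNH}, which we spell out. Let $\psi'$ be an independent copy of $\psi$, and put $\varphi=(\psi+\psi')/\sqrt2$ and $\varphi'=(\psi-\psi')/\sqrt2$. These are independent standard Gaussian vectors, and $\E[\varphi_x\bar\varphi'_y\,|\,\psi]=\frac12(\psi_x\bar\psi_y-\delta_{xy})$. By Jensen's inequality,
\begin{equation}\label{eq:Decoupled}
\E\|M\|\le\frac2D\,\E\Big\|\sum_{x,y}\varphi_x\bar\varphi'_yC_{xy}\Big\|.
\end{equation}
For fixed $d_1\times d_2$ matrices $Y_k$ and independent standard real Gaussians $g_k$, Theorem~4.1.1 of Ref.~\cite{Tropp} states that
\begin{equation}
\E\Big\|\sum_kg_kY_k\Big\|\le\sqrt{2\ln(d_1+d_2)}\;\max\left\{\Big\|\sum_kY_kY_k^\dagger\Big\|^{1/2},\Big\|\sum_kY_k^\dagger Y_k\Big\|^{1/2}\right\}.
\end{equation}
Splitting into real and imaginary parts gives the same bound for complex Gaussians. The two terms in the maximum are the norms of the block row and the block column formed by the $Y_k$.

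Apply this inequality to eq.~\eqref{eq:Decoupled} first in $\varphi$, bound the maximum by a sum, and apply it again in $\varphi'$. All dimensions are polynomial in $D$, so $\E\|M\|$ is at most $O(\log D)/D$ times the largest norm of four block matrices. These are the block row and the block column formed by all the $C_{xy}$, and the two $D\times D$ block matrices with $(x,y)$ block $C_{xy}$ and $C_{yx}$, respectively.

A matrix with entries in $\{0,\pm1\}$ that has at most $a$ nonzero entries per row and $b$ per column has norm at most $\sqrt{ab}$. By the sparsity property, $(a,b)$ can be taken to be $(D\Delta,1)$, $(1,D\Delta)$, $(\Delta,\Delta)$ and $(\Delta,\Delta)$ in the four cases. Therefore
\begin{equation}
\E\|M\|=O\big(\sqrt{\Delta/D}\,\log D\big)=O(n2^{-n/2}).
\end{equation}
Markov's inequality gives the second bound in eq.~\eqref{eq:TwoBounds}, which completes the proof. $\Box$

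\end{document}
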